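# A short proof of the null limit theorem for a local periodogram test of stationarity

Claude

*Autonomous unpublished manuscript*

Paparoditis (2009) tests stationarity by comparing smoothed local periodograms with a global spectral estimate. We give a short, self-contained derivation of the null distribution of his statistic under the original assumptions. Parseval's identity reduces the problem to a weighted sum of squared sample autocovariances of the innovations. The only probabilistic results quoted are a moment inequality for quadratic forms and the central limit theorem for finitely dependent arrays. The derivation also shows that the published statement must be corrected: two constants are wrong, and bias terms are missing for some of the permitted tuning parameters. We prove the corrected theorem for all of these parameters, and show by examples that the corrections are necessary.

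## 1. Introduction

A natural way to check whether the spectrum of a time series changes is to estimate it on short segments and compare the results with an estimate from the full sample. Paparoditis (2009), cited below as P09, turned this idea into an $L_2$-type test within the locally stationary framework of Dahlhaus (1997). His main result, Theorem 3.1 of P09, asserts that the statistic is asymptotically normal under the null hypothesis. Its proof expands covariances of tapered periodogram ordinates as multiple integrals and analyzes mixed moments of the local and global estimators. Several of the calculations are left to a separate report.

This paper gives a simpler proof. We pass from frequencies to lags, where the leading terms are exactly uncorrelated, and then use three observations.

1. The error made by replacing the data with the innovations is, at each lag, a quadratic form with absolutely summable coefficients. It can therefore be bounded one monomial at a time.
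2. If we average over segments before applying Hölder's inequality, the dependence between the global and local estimators never has to be examined.
3. A single counting argument for the remaining lag products gives both the variance and Lyapunov's condition.

The theorem cannot be proved exactly as printed, because in that form it fails already for Gaussian white noise. Its variance is too small by a factor $\pi$, and its centering is off by a diverging amount. For some permitted parameters, the taper and the smoothing bias contribute further diverging terms. Our Theorem 3.1 keeps the statistic, the normalization and the hypotheses of P09, and supplies the correct centering and variance. Corollary 3.3 recovers the closed form of P09 with corrected constants, under conditions that Section 4 shows cannot be dropped. The power results of P09 and the estimation of the fourth cumulant are not considered.

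Earlier tests of stationarity include those of Priestley and Subba Rao (1969) and von Sachs and Neumann (2000). Later frequency domain tests were proposed by Paparoditis (2010), Dette *et al.* (2011) and Preuß *et al.* (2013), and Paparoditis and Preuß (2016) study local power. We know of no other proof of the theorem treated here.

Several of our tools are borrowed. Hong (1996) analyzed an $L_2$ spectral statistic as a weighted sum of squared sample autocorrelations. The comparison with the innovation periodogram is Bartlett's decomposition (Brockwell and Davis (1991), Theorem 10.3.1). Both this comparison and the use of finite dependence between segments appear in P09. Bounding cumulants by counting connected configurations is the method of Janson (1988). No result of P09 is used in our proofs.

Section 2 fixes the setting and derives the lag form of the statistic. Section 3 states the limit theorem and evaluates its centering. Section 4 gives the counterexamples, and Section 5 contains the proofs.

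## 2. Basic statistics

### 2.1. Preliminary considerations

Throughout, $C$ is a generic constant, $n$ is large, and $\|U\|_p=(E|U|^p)^{1/p}$.

**Assumption 1.** *We have $X_{t,n}=\sum_{l\in\mathbb Z}a_{t,n}(l)\varepsilon_{t-l}$, where the $\varepsilon_t$ are i.i.d. with mean $0$, variance $1$ and $E\varepsilon_t^8<\infty$. There are functions $a(\cdot,l)$ and numbers $\bar a_l$ with $\sum_l(1+|l|)\bar a_l<\infty$ such that*
$$|a_{t,n}(l)|+|a(u,l)|\le\bar a_l,\qquad |a_{t,n}(l)-a(t/n,l)|\le\bar a_l/n,\qquad |a(u,l)-a(u',l)|\le\bar a_l|u-u'|.$$

Assumption 1 of P09 implies this one, since a bounded function with bounded second derivative is Lipschitz. Put $\kappa_4=E\varepsilon_t^4-3$. The null hypothesis is
$$H_0:\quad \frac1{2\pi}\Big|\sum_l a(u,l)e^{-il\lambda}\Big|^2=f(\lambda)\ \text{ does not depend on }u.$$
The autocovariances $\gamma(k)$ belonging to $f$ satisfy $\sum_k|k\gamma(k)|<\infty$, so $f\in C^1$.

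**Assumption 2.** $\inf_\lambda f(\lambda)>0$.

**Assumption 3.** *The kernel $K$ is even and Lipschitz on $\mathbb R$, vanishes outside $[-\pi,\pi]$, and has $\int K=2\pi$.*

Let $K_h=h^{-1}K(\cdot/h)$ and $\omega_j=2\pi j/n$. The global estimator is
$$\hat g_h(\lambda)=\frac1n\sum_{j\in\mathbb Z}K_h(\lambda-\omega_j)I_n(\omega_j),\qquad I_n(\lambda)=\frac1{2\pi n}\Big|\sum_{t=1}^nX_{t,n}e^{-i\lambda t}\Big|^2 .$$
It is concentrated near $f_h=(2\pi)^{-1}K_h*f$. We set $q=f/f_h$ and $\beta=q-1$.

### 2.2. The local periodogram in the lag domain

**Assumption 4.** *The taper $\phi:\mathbb R\to[0,1]$ has bounded variation, vanishes outside $[0,1]$, and has $\int\phi^2>0$.*

Take $N$ segments of length $m$ with shift $S$, so that $n=(N-1)S+m$. Let $\phi_t=\phi(t/m)$ for $1\le t\le m$ and $\phi_t=0$ otherwise, and put $\Phi=\sum_t\phi_t^2\asymp m$. Bounded variation gives
$$\sum_t|\phi_{t+l}-\phi_t|\le C|l|. \tag{2.1}$$
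The periodogram of segment $s$ is
$$I_s(\lambda)=\frac1{2\pi\Phi}\Big|\sum_t\phi_tX_{(s-1)S+t,n}e^{-i\lambda t}\Big|^2 .$$
(P09 starts every segment one step earlier. A common shift plays no role below.) Let $I^\varepsilon_s$ be the same expression formed from $\varepsilon_{s,t}=\varepsilon_{(s-1)S+t}$, and put $\xi_s=2\pi I_s^\varepsilon-1$.

For a real, even, $2\pi$-periodic function $v$ and $\lambda_j=2\pi j/m$, define
$$\mathcal Kv(\lambda)=\frac1m\sum_{j\in\mathbb Z}K_b(\lambda-\lambda_j)v(\lambda_j),\qquad \tilde v(k)=\frac1m\sum_{j=1}^mv(\lambda_j)e^{ik\lambda_j}.$$
Sums over $k$ run over the residues modulo $m$, represented by $-m/2<k\le m/2$, unless another range is shown. Write $|v|_m^2=m^{-1}\sum_{j=1}^m v(\lambda_j)^2=\sum_k\tilde v(k)^2$.

Let $w(x)=(2\pi)^{-1}\int K(y)e^{ixy}\,dy$. The $l$th Fourier coefficient of $\mathcal Kv$ is $w(bl)\tilde v(l)$. Parseval's identity therefore gives
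$$\int_{-\pi}^\pi(\mathcal Kv)^2=\sum_kW_k\tilde v(k)^2,\qquad W_k=2\pi\sum_{l\equiv k\ (\mathrm{mod}\ m)}w(bl)^2. \tag{2.2}$$
Moreover, with $\oplus$ denoting cyclic addition on $\{1,\dots,m\}$,
$$\tilde\xi_s(k)=\frac1\Phi\sum_{t=1}^m\phi_t\phi_{t\oplus k}\big(\varepsilon_{s,t}\varepsilon_{s,t\oplus k}-\mathbf 1\{k\equiv0\}\big). \tag{2.3}$$
Monomials belonging to different lags are uncorrelated. Hence, for all $s$ and $s'$,
$$E\,\tilde\xi_s(k)\tilde\xi_{s'}(l)=0\quad\text{unless } l\equiv\pm k . \tag{2.4}$$

## 3. Testing the null hypothesis

### 3.1. The limit theorem

The statistic of P09 and its normalizing factor are
$$T_n=\frac1N\sum_{s=1}^N\int_{-\pi}^\pi\big(\mathcal K(I_s/\hat g_h-1)\big)^2,\qquad \rho_n=m\sqrt{Nb}.$$

**Assumption 5.** *We have $S=[m/c]$ for a fixed integer $c\ge1$, and $h\asymp n^{-\alpha}$, $b\asymp m^{-\alpha}$, $m\asymp n^\delta$, where $3/20<\alpha<1/3$ and*
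$$\max\Big\{\frac1{3-\alpha},\frac\alpha{1-\alpha}\Big\}<\delta<\min\Big\{\frac{1-2\alpha}{1-\alpha},\frac{8\alpha-1}{1-\alpha}\Big\}.$$

Since $N\asymp n/m$, the four bounds on $\delta$ say, in order, that
$$\sqrt{N/b}=o(m),\qquad N/b=o(nh),\qquad \rho_n=o(nh),\qquad \rho_nh^4\to0. \tag{3.1}$$
Also $mb^2\to\infty$. Because $(1+\alpha)(1-2\alpha)<1-\alpha$, we have $Nb\to\infty$, and so $m=o(\rho_n)$.

Let $H_k=\int\phi^k$ and $\chi_p=H_2^{-2}\int\phi^2(x)\phi^2(x+p/c)\,dx$. Define the deterministic quantities
$$\mu_n^*=\rho_nE\int_{-\pi}^\pi\big(\mathcal K(q\xi_1)\big)^2,\qquad \Delta_n=\rho_n\int_{-\pi}^\pi(\mathcal K\beta)^2,\qquad \tau^2=\frac2\pi\sum_{|p|<c}\chi_p^2\int(K*K)^2 .$$

**Theorem 3.1.** *Under $H_0$ and Assumptions 1–5,*
$$\rho_nT_n-\mu_n^*-\Delta_n=Y_n+\sqrt{\Delta_n}\,o_P(1),\qquad Y_n\Rightarrow\mathcal N(0,\tau^2).$$
*In particular, $\rho_nT_n-\mu_n^*\Rightarrow\mathcal N(0,\tau^2)$ if and only if $\Delta_n\to0$.*

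The proof in P09 uses a bias of order $h^2$ for $\hat g_h$. If $f_h-f=O(h^2)$, then $\Delta_n=O(\rho_nh^4)\to0$. Assumption 1 alone does not guarantee this bias rate, and this is why $\Delta_n$ appears in the theorem.

### 3.2. The centering sequence

Put $M_H=H_4/H_2^2$ and
$$\mu_n=M_H\Big[\sqrt{N/b}\int K^2+2\pi(1+\kappa_4)\sqrt{Nb}\Big].$$
Since $\int K*K=4\pi^2$, the centering printed in P09 equals $\mu_n-\pi M_H\sqrt{Nb}$. The variance printed there equals $\tau^2/\pi$.

To compare $\mu_n^*$ with $\mu_n$, let $\Gamma_l=\sum_{t=1}^m(\phi_t^2-\phi_{t\oplus l}^2)^2$ and
$$\theta_n=\tilde\beta(0),\qquad B_n^2=\sum_k\frac{\tilde\beta(k)^2}{1+b^2k^2},\qquad \Lambda_n=\frac{\pi\rho_n}{\Phi^2}\sum_{l\in\mathbb Z}w(bl)^2\Gamma_l .$$

**Proposition 3.2.** *Under the assumptions of Theorem 3.1, the following hold.*

(i) *$\Delta_n\le C\rho_nB_n^2$, and*
$$\mu_n^*=(1+2\theta_n)(\mu_n-\Lambda_n)+O\big(\sqrt N B_n+\sqrt{N/b}\,|\beta|_m^2\big)+o(1).$$

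(ii) *$|\beta|_m=O(h)$, $\theta_n=O(h^2+1/m)$ and $B_n=O(h^2/b+1/m)$. If $f'$ is Lipschitz, then $B_n\le|\beta|_m=O(h^2)$.*

(iii) *$\Lambda_n=O(\sqrt N m^{-1}b^{-3/2})$. If $\phi$ is Lipschitz on $[0,1]$ with $\phi(0)=\phi(1)$, then $\Lambda_n\to0$.*

**Corollary 3.3.** *Let the assumptions of Theorem 3.1 hold. If $f'$ is Lipschitz, then*
$$\rho_nT_n-(1+2\theta_n)(\mu_n-\Lambda_n)\Rightarrow\mathcal N(0,\tau^2).$$
*For general $f$, we have $\rho_nT_n-\mu_n\Rightarrow\mathcal N(0,\tau^2)$ provided that*

- (C1) *$\delta>(1-4\alpha)/(1-\alpha)$;*
- (C2) *$\delta>1/(3-3\alpha)$, or $\phi$ is Lipschitz on $[0,1]$ with $\phi(0)=\phi(1)$;*
- (C3) *$\delta<(8\alpha-1)/(1+3\alpha)$, or $f'$ is Lipschitz.*

Condition (C1) is automatic for $\alpha\ge0.18$, and (C2) holds for the rectangular and cosine tapers.

## 4. Examples

In these examples the innovations are Gaussian and $K(y)=2(1-|y|/\pi)_+$, so that $0\le w\le1$. The taper is $\mathbf 1_{[0,1]}$ unless stated otherwise. For this taper $\Lambda_n=0$.

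**Example 4.1 (the constants).** For white noise, $\beta=0$, so $\rho_nT_n-\mu_n\Rightarrow\mathcal N(0,\tau^2)$ for all permitted exponents. With the centering of P09, the statistic tends to $+\infty$ in probability. The constant can be checked directly from (2.3): $mE\tilde\xi_s(k)^2$ equals $1$ for $0<|k|<m/2$ and $2$ for $k=0$. By (2.2), the extra unit at lag zero contributes $2\pi\sqrt{Nb}$ to the mean, where P09 has $\pi\sqrt{Nb}$.

**Example 4.2 (condition (C1)).** Let $f$ be nonconstant and $C^2$. Then $\beta=-\kappa h^2f''/f+o(h^2)$ uniformly, with $\kappa=(4\pi)^{-1}\int y^2K(y)\,dy$. Since $\int f''/f=\int(f'/f)^2>0$, we get $-\theta_n\asymp h^2$. Thus $\theta_n\mu_n\to-\infty$ if $\delta<(1-4\alpha)/(1-\alpha)$. For $\alpha=1/6$, this covers every permitted $\delta$.

**Example 4.3 (condition (C2)).** Take white noise and $\phi=\mathbf 1_{[0,1/2]}$. Then $\Gamma_l=2|l|$ for $|l|\le m/4$, so $\Lambda_n\asymp\sqrt Nm^{-1}b^{-3/2}$. This diverges if $\delta<1/(3-3\alpha)$, for instance at the permitted pair $(\alpha,\delta)=(1/5,2/5)$.

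**Example 4.4 (condition (C3)).** Let $f(\lambda)=1-\sum_{l\ge1}2^{-l-2}l^{-2}\cos(2^l\lambda)$. In the algebra of Fourier series with weight $1+|k|$, the function $1-f$ has norm less than $1$. The binomial series for $\sqrt{2\pi f}$ therefore defines a filter satisfying Assumption 1.

Both $f_h-f$ and $1/f_h=\sum_{p\ge0}(1-f_h)^p$ have nonnegative Fourier coefficients. Hence $-\tilde\beta(k)$ is at least the $k$th coefficient of $f_h-f$. For the power of two $k\in(1/(2b),1/b]$, that coefficient is of exact order $h^2k/\log^2k$. By (2.2),
$$\Delta_n\ge C^{-1}\rho_nh^4b^{-2}(\log n)^{-4}.$$
This grows like a power of $n$ if $\delta>(8\alpha-1)/(1+3\alpha)$, for instance if $\alpha=1/5$ and $3/8<\delta<3/4$. For these values, Proposition 3.2 gives $\mu_n^*-\mu_n=o(\Delta_n)$. So $\rho_nT_n-\mu_n\to\infty$ in probability.

## 5. Auxiliary results and proofs

We first treat a stationary process $X_t=\sum_la_l\varepsilon_{t-l}$, which is the case considered in the proof in P09. The hypothesis $H_0$ also allows the filter to drift while $f$ stays fixed. That case is added at the end of the proof of Theorem 3.1.

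We quote two results.

- **(W)** For every finite matrix $A$, the quadratic form $Q=\sum A_{tt'}\varepsilon_t\varepsilon_{t'}$ satisfies $\|Q-EQ\|_4\le C\|A\|_{HS}$, where $\|A\|_{HS}^2=\sum|A_{tt'}|^2$ (Whittle (1960), Theorem 2).
- **(O)** Consider a centered triangular array whose rows $Z_1,\dots,Z_N$ are $c$-dependent, with $c$ fixed and $N\to\infty$. If $EZ_s^4\le C$ and $N^{-1}\operatorname{Var}\sum Z_s\to\tau^2>0$, then $N^{-1/2}\sum Z_s\Rightarrow\mathcal N(0,\tau^2)$ (Orey (1958); see Janson (2021), Theorem 1.1).

Inequality (W) also holds with $X$ in place of $\varepsilon$: expand both factors, apply (W) for each pair of filter indices, and use Minkowski's inequality.

Segments more than $c$ apart are disjoint. We exploit this through the following elementary bound. If each $U_s$ is uncorrelated with all but boundedly many of the others, then
$$\Big\|\frac1N\sum_sU_s\Big\|_2\le\max_s|EU_s|+CN^{-1/2}\max_s\|U_s\|_2. \tag{5.1}$$

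The weights in (2.2) are controlled by the bound $|w(x)|\le C/(1+|x|)$ and by Parseval's identity for $K_b$, $K_b'$ and $K_b*K_b$. These give
$$W_k\le\frac C{1+b^2k^2},\quad \sum_kW_k=\frac1b\int K^2,\quad \sum_{l\in\mathbb Z}l^2w(bl)^2\le\frac C{b^3},\quad b\sum_kW_k^2\to\frac1{2\pi}\int(K*K)^2. \tag{5.2}$$
In the last limit, the terms with $|l|\ge m/2$ are negligible by the third bound.

Each $\tilde v(k)$ is a sum of ordinary Fourier coefficients of $v$, so $\sum_k|\tilde v(k)|\le C(\sup|v|+\sup|v'|)$. Let $\psi$ be the discrete transform of $1/(2\pi f_h)$. Since $f_h\to f$ in $C^1$,
$$\sum_k|\psi(k)|\le C,\qquad \sum_k|\tilde\beta(k)|\to0. \tag{5.3}$$

For families of functions indexed by $s$, put
$$\langle v,v'\rangle=\frac1N\sum_s\sum_kW_k\tilde v_s(k)\tilde v_s'(k),\qquad \|v\|_W^2=\langle v,v\rangle\le C\max_k W_k\cdot\frac1N\sum_s|v_s|_m^2.$$
Let $x_s=q\xi_s$, so that $\tilde x_s(k)=\sum_p\tilde q(p)\tilde\xi_s(k-p)$. Then
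$$T_n=\|I/\hat g_h-1\|_W^2,\qquad \mu_n^*=\rho_nE\|x\|_W^2,\qquad \Delta_n=\rho_n\|\beta\|_W^2.$$

**Lemma 5.1.** *Uniformly in all indices and in complex weights $z_k$:*

(i) *$\|I_s(\lambda)\|_4+\|\xi_s(\lambda)\|_4\le C$ and $\|\hat g_h(\lambda)-f_h(\lambda)\|_4\le C(nh)^{-1/2}$;*

(ii) *$\|\sum_kz_k\tilde\xi_s(k)\|_4\le Cm^{-1/2}(\sum_k|z_k|^2)^{1/2}$, and the same holds for $\tilde x_s$;*

(iii) *$|E\,\tilde x_s(k)\varepsilon_{s,t}\varepsilon_{s,t'}|+|E\,\tilde x_s(k)\xi_s(\lambda_j)|\le C/m$.*

**Proof.** (i) A local periodogram is a quadratic form with bounded mean and $\|A\|_{HS}=1/(2\pi)$, so (W) applies. The matrix of $\hat g_h(\lambda)$ is circulant, with $O(nh)$ nonzero eigenvalues of size $O(1/(nh))$. Hence $\|A\|_{HS}^2=O(1/(nh))$. Also $EI_n=f+O(1/n)$ uniformly, and $K_h(\lambda-\cdot)f$ has variation $O(1/h)$. Comparing the Riemann sum with the integral gives $E\hat g_h=f_h+O(1/(nh))$.

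For (ii) and (iii), it suffices by (5.3) to treat $\tilde\xi_s$. The matrix in (ii) has entries $\Phi^{-1}\phi_t\phi_{t'}z_{t-t'}$, so (W) gives the bound. In (iii), a given monomial is correlated with at most two terms of (2.3). The second expectation is bounded using (2.4), part (ii) and $\xi_s(\lambda_j)=\sum_k\tilde\xi_s(k)e^{-ik\lambda_j}$. □

Next we replace the data by the innovations. Define $d_s=(I_s-2\pi fI_s^\varepsilon)/f_h$, so that
$$I_s/f_h=q+x_s+d_s. \tag{5.4}$$

**Lemma 5.2.** *$E|d_s|_m^2\le C/m$, and both $\|d\|_W^2$ and $\langle x,d\rangle$ are $o_P(1/\rho_n)$.*

**Proof.** Inserting $X_t=\sum_la_l\varepsilon_{t-l}$ gives $\tilde d_s(k)=\sum_{t,t'\in\mathbb Z}D_k(t,t')\varepsilon_{s,t}\varepsilon_{s,t'}$, where
$$D_k(t,t')=\frac1\Phi\sum_{l,l'}a_la_{l'}\,(\phi_{t+l}\phi_{t'+l'}-\phi_t\phi_{t'})\,\psi(k-t-l+t'+l').$$
Write the bracket as $(\phi_{t+l}-\phi_t)\phi_{t'+l'}+\phi_t(\phi_{t'+l'}-\phi_{t'})$. In each product, sum first over the index of the undifferenced taper. This index runs through at most one period of $\psi$, so (5.3) applies. Then sum over the other index using (2.1). The result is
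$$\sum_{t,t'}|D_k(t,t')|\le\frac Cm\sum_{l,l'}|a_la_{l'}|(|l|+|l'|)\le\frac Cm. \tag{5.5}$$
Thus $\|\tilde d_s(k)\|_2\le C/m$. This gives $E|d_s|_m^2\le C/m$ and $\rho_nE\|d\|_W^2\le C\sqrt{N/b}/m\to0$.

Now fix $k,t,t'$ and put $U_s=\tilde x_s(k)\varepsilon_{s,t}\varepsilon_{s,t'}$. This variable depends only on the innovations indexed by $(s-1)S+(\{1,\dots,m\}\cup\{t,t'\})$. That set meets boundedly many of its translates by multiples of $S$, uniformly in $t$ and $t'$. By Lemma 5.1, $|EU_s|\le C/m$ and $\|U_s\|_2\le Cm^{-1/2}$. Applying (5.1), then (5.5) and (5.2), we obtain
$$\rho_n\|\langle x,d\rangle\|_2\le\frac{C\rho_n}{mb}\Big(\frac1m+\frac1{\sqrt{mN}}\Big)=C\Big(\frac{\sqrt{N/b}}m+\frac1{\sqrt{mb}}\Big)\to0. \qquad\square$$

We turn to the global estimator. Let $\Omega_n=\{\min_j\hat g_h(\lambda_j)\ge\frac12\inf f\}$. By Lemma 5.1(i) and a union bound, $P(\Omega_n^c)\le Cm/(nh)^2\to0$. Put $r=f_h/\hat g_h-1$ on $\Omega_n$ and $r=0$ otherwise. Then $\|r(\lambda_j)\|_4\le C(nh)^{-1/2}$. Let $y_s=rI_s/f_h$.

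**Lemma 5.3.** *Both $\|y\|_W^2$ and $\langle x,y\rangle$ are $o_P(1/\rho_n)$.*

**Proof.** By Cauchy–Schwarz, $E\|y\|_W^2\le C/(nh)=o(1/\rho_n)$.

For the inner product, let $G_{sj}=\sum_kW_k\tilde x_s(k)e^{ik\lambda_j}$. By Lemma 5.1 and (5.2),
$$EG_{sj}=0,\qquad \|G_{sj}\|_4\le C(mb)^{-1/2},\qquad |E\,G_{sj}\xi_s(\lambda_j)|\le C/(mb).$$
By (5.4),
$$\langle x,y\rangle=\frac1m\sum_{j=1}^mr(\lambda_j)\Big[\frac1N\sum_sG_{sj}\,q(\lambda_j)\big(1+\xi_s(\lambda_j)\big)+\frac1N\sum_sG_{sj}\,d_s(\lambda_j)\Big].$$
By (5.1), the first average in the bracket has $L_2$ norm at most $C\{(mb)^{-1}+(Nmb)^{-1/2}\}$. By Hölder's inequality with exponents $4,4,2$ and Lemma 5.2, the second average contributes at most $C(nh)^{-1/2}(mb)^{-1/2}m^{-1/2}$ to $E|\langle x,y\rangle|$. Therefore
$$\rho_nE|\langle x,y\rangle|\le C(nh)^{-1/2}\big(\sqrt{N/b}+\sqrt m\big),$$
which tends to zero by (3.1). □

**Lemma 5.4.** *$\rho_n\|x\|_W^2-\mu_n^*\Rightarrow\mathcal N(0,\tau^2)$.*

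**Proof.** Put $\zeta_{s,k}=\sqrt m\,\tilde\xi_s(k)$.

*Step 1: comparison with Gaussian moments.* Consider a product of two or four of the $\zeta_{s,k}$, or of six or eight of them with all $k\not\equiv0$. We claim that its expectation is within $O(1/m)$ of the expectation for centered Gaussian variables with the same covariances.

By (2.3), each $\zeta_{s,k}$ is a sum of $m$ centered terms with coefficients $O(m^{-1/2})$. Each term involves at most two innovations, and each innovation occurs in at most two terms. The terms are bounded in $L_4$, and in $L_8$ if $k\not\equiv0$.

A joint cumulant of $\nu$ terms vanishes unless they are connected through shared innovations. Taking one term from each of $\nu$ factors, there are $O(m)$ connected choices. So the cumulants of order $\nu$ of the $\zeta$'s are $O(m^{1-\nu/2})$.

In the moment–cumulant formula for $2p$ factors, a partition into $j$ blocks therefore contributes $O(m^{j-p})$. Partitions containing a singleton contribute zero. Of the remaining ones, all except the pairings have $j\le p-1$. This proves the claim.

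*Step 2: removal of $q$.* We have
$$\rho_n\|x\|_W^2=\sum_{p,p'}\tilde q(p)\tilde q(p')F_{pp'},\qquad F_{pp'}=\sqrt{b/N}\sum_s\sum_kW_k\zeta_{s,k-p}\zeta_{s,k-p'}.$$
By Step 1 and (2.4), the covariance of the products with indices $(s,k)$ and $(s,l)$ is $O(1/m)$, except for at most four values of $l$ for each $k$. For those values it is $O(1)$. The sum over $k$ thus has variance $O(1/b+1/(mb^2))=O(1/b)$, and (5.1) gives $\operatorname{Var}F_{pp'}\le C$.

By (5.3), $\sum_{p,p'}|\tilde q(p)\tilde q(p')-\mathbf 1\{p=p'=0\}|\to0$. Hence it suffices to treat $F_{00}-EF_{00}$. The lags $0$ and $m/2$ contribute $O_P(\sqrt b)$ to it, by (5.1). What remains is $N^{-1/2}\sum_sZ_s$, where
$$Z_s=2\sqrt b\sum_{0<k<m/2}W_k(\zeta_{s,k}^2-E\zeta_{s,k}^2)$$
is a stationary $c$-dependent sequence.

*Step 3: variance and fourth moment.* Only $k$ terms of (2.3) wrap around the segment. So for $0<k<m/2$ and $|p|\le c$,
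$$E\zeta_{s,k}\zeta_{s+p,k}=\frac m{\Phi^2}\sum_t\phi_t\phi_{t+k}\phi_{t-pS}\phi_{t-pS+k}+O(k/m)=\chi_p+O(k/m).$$
The second equality uses (2.1) and a Riemann sum. By Step 1, (2.4) and (5.2),
$$\operatorname{Cov}(Z_s,Z_{s+p})=8b\sum_{0<k<m/2}W_k^2\big(\chi_p^2+O(k/m)\big)+O\Big(\frac1{mb}\Big)\to\frac2\pi\chi_p^2\int(K*K)^2 .$$
Since $\chi_{\pm c}=0$, it follows that $N^{-1}\operatorname{Var}\sum_sZ_s\to\tau^2$.

Finally, replace the $\zeta_{s,k}$ in $Z_s$ by Gaussian variables with the same covariances. By (2.4) these are independent. By Step 1, the replacement changes $EZ_s^4$ by $O(b^2(\sum_k W_k)^4/m)$. Therefore
$$EZ_s^4\le C\Big(b\sum_kW_k^2\Big)^2+\frac C{mb^2}\le C,$$
and (O) applies. □

**Proof of Theorem 3.1.** Put $e=d+y$. On $\Omega_n$, (5.4) gives $I_s/\hat g_h-1=x_s+\beta+e_s$, so
$$\rho_nT_n=\rho_n\|x\|_W^2+\Delta_n+\rho_n\big(2\langle x,e\rangle+\|e\|_W^2\big)+2\rho_n\langle\beta,e\rangle+2\rho_n\langle\beta,x\rangle .$$
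The third term is $o_P(1)$ by Lemmas 5.2 and 5.3. The fourth is $\sqrt{\Delta_n}\,o_P(1)$ by Cauchy–Schwarz. The last term has mean zero. By Lemma 5.1(ii) and (5.1), its $L_2$ norm is at most
$$C\rho_n(Nm)^{-1/2}\|\beta\|_W=C(b/N)^{1/4}\sqrt{\Delta_n}.$$
Lemma 5.4 now proves the theorem for stationary $X$.

*Drifting filters.* For the general case of $H_0$, Assumption 1 gives
$$|E X_{t,n}X_{t+k,n}-\gamma(k)|\le Cn^{-1}(1+|k|)\sum_l\bar a_l\bar a_{l+k}.$$
The sum of these bounds over all lags is $O(1/n)$. Inequality (W) still holds for $X$, so Lemma 5.1 is unchanged.

On segment $s$, freeze the filter at $a(u_s,\cdot)$, where $u_s=((s-1)S+1)/n$. Let $I_s^\circ$ be the periodogram of the frozen process, which has spectral density $f$. Split $d_s=d_s^\circ+d_s'$ with $d_s'=(I_s-I_s^\circ)/f_h$. The proof of Lemma 5.2 applies to $d^\circ$. Its coefficients $D_k$ now depend on $s$, but they have a common majorant satisfying (5.5), obtained by replacing $a_l$ with $\bar a_l$ and taking absolute values.

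The quantity $\tilde d_s'(k)$ is the difference between the values of one quadratic form at the true and at the frozen process. This form has $\|A\|_{HS}=O(m^{-1/2})$, and the two filters differ by $O(\bar a_l/N)$ on the segment. Applying (W) for each pair of filter indices gives standard deviation $O(N^{-1}m^{-1/2})$. The mean is $O(1/n)$ by the covariance bound above. Hence
$$E\|d'\|_W^2\le C/(N^2mb),\qquad E|d_s'|_m^2\le C/N^2.$$
Since $E\|x\|_W^2\le C/(mb)$, Cauchy–Schwarz gives $\rho_n(\|d'\|_W^2+|\langle x,d'\rangle|)=O_P((Nb)^{-1/2})=o_P(1)$. In Lemma 5.3, $d'$ adds $C(nh)^{-1/2}(mb)^{-1/2}/N$ to the bound on $E|\langle x,y\rangle|$, which is smaller than a term already present. The argument above therefore applies without further change. □

**Proof of Proposition 3.2.** (i) The bound on $\Delta_n$ follows from (5.2). Let $\sigma_k^2=E\tilde\xi_1(k)^2=O(1/m)$ and $R=\sum_t\phi_t^4$. By (2.3),
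$$\Phi^2\sigma_0^2=(2+\kappa_4)R,\qquad \Phi^2\sigma_k^2=\sum_{t=1}^m\phi_t^2\phi_{t\oplus k}^2=R-\tfrac12\Gamma_k\quad\text{if }2k\not\equiv0 .$$
Insert these values in $E\|\xi\|_W^2=2\pi\sum_{l\in\mathbb Z}w(bl)^2\sigma_l^2$, and use $mR/\Phi^2=M_H+O(1/m)$ and (5.2). The nonzero $l$ with $2l\equiv0$ have $|l|\ge m/2$, so
$$\rho_nE\|\xi\|_W^2=\mu_n-\Lambda_n+O\big(\sqrt{N/b}\,m^{-1}+\sqrt{Nb}\,m^{-2}b^{-3}\big)=\mu_n-\Lambda_n+o(1).$$

Now write $x=\xi+\beta\xi$. Lemma 5.1(ii) gives $\rho_nE\|\beta\xi\|_W^2\le C\sqrt{N/b}\,|\beta|_m^2$. By (2.4),
$$E\langle\xi,\beta\xi\rangle=\theta_nE\|\xi\|_W^2+\sum_{2k\not\equiv0}W_k\sigma_k^2\tilde\beta(2k).$$
The map $k\mapsto2k$ on residues is at most two-to-one and at most doubles the absolute value. So $\sum_kW_k\tilde\beta(2k)^2\le CB_n^2$. By Cauchy–Schwarz, the last sum in the display is $O(m^{-1}b^{-1/2}B_n)$. Multiplying by $\rho_n$ proves (i).

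(ii) We have $f_h-f=O(h)$ uniformly. By the symmetry of $K$, this improves to $O(h^2)$ if $f'$ is Lipschitz.

For the remaining bounds, write $\check v(k)$, $k\in\mathbb Z$, for the ordinary Fourier coefficients of $v$, and let $v=1/f_h$. Since $\beta=(f-f_h)v$, $|1-w(hp)|\le Ch^2p^2$ and $|p|\le(1+|k|)(1+|k-p|)$,
$$\frac{|\check\beta(k)|}{1+|k|}\le Ch^2\sum_{p\in\mathbb Z}|p\gamma(p)|\,(1+|k-p|)\,|\check v(k-p)| .$$
The right side is $Ch^2$ times the convolution of an $\ell_1$ sequence with a sequence that is bounded in $\ell_2$. Hence $\sum_{k\in\mathbb Z}\check\beta(k)^2/(1+k^2)\le Ch^4$. Also, by Cauchy–Schwarz,
$$\sum_{-m/2<k\le m/2}\big(\tilde\beta(k)-\check\beta(k)\big)^2\le Cm^{-2}\sum_{k\in\mathbb Z}k^2\check\beta(k)^2\le Cm^{-2}.$$
The bounds on $\theta_n$ and $B_n$ follow, because $1+b^2k^2\ge b^2(1+k^2)$.

(iii) By (2.1), $\Gamma_l\le C|l|$. By (5.2) and Cauchy–Schwarz, $\sum_l|l|w(bl)^2\le Cb^{-2}$. This gives the first bound. In the Lipschitz case, $\Gamma_l\le Cl^2/m$, so $\Lambda_n=O(\sqrt{Nb}\,m^{-2}b^{-3})\to0$. □

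**Proof of Corollary 3.3.** By (3.1), $N=o(\rho_n)$, $\sqrt{N/b}=o(\rho_n)$ and $\rho_n=o(m^2)$. If $f'$ is Lipschitz, then $\rho_n|\beta|_m^2\to0$. So $\Delta_n$ and the error terms in Proposition 3.2(i) vanish, which gives the first assertion.

For the second, the inequalities on $\delta$ in (C1), (C2) and (C3) say respectively that
$$\sqrt{N/b}\,h^2\to0,\qquad \sqrt Nm^{-1}b^{-3/2}\to0,\qquad \rho_nh^4/b^2\to0.$$
By Proposition 3.2, (C1) removes $\theta_n\mu_n$ and $\sqrt{N/b}\,|\beta|_m^2$, and (C2) removes $\Lambda_n$. Condition (C3) gives $\rho_nB_n^2\to0$, which removes $\Delta_n$ and $\sqrt NB_n$. Theorem 3.1 completes the proof. □
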